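\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\Lip}{{\rm Lip}_0}
\newcommand{\C}{\mathcal{C}_0^1}
\newcommand{\Rad}{\mathcal{R}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lip}{Lip}
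\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\smallskip}

\begin{document}
\title[Projections onto polynomials and Grothendieck's theorem]{Projections of Lipschitz functions onto polynomials\\ and Grothendieck's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq2$. We prove that if the $k$-homogeneous polynomials on a Banach space $X$ are complemented in ${\rm Lip}_0(B_X)$, then $X$ has cotype $2$ and satisfies Grothendieck's theorem. This extends a theorem of H\'ajek and Russo and settles the case of $c_0$. Among Banach lattices, complementation holds exactly for the $L_1$-spaces, up to isomorphism. For $k\geq3$ it forces an arbitrary $X$ to be an $\mathscr{L}_1$-space up to a logarithmic factor. We also find the exact asymptotics of the norm of a minimal projection for $X=\ell_2^n$; for $k=2$ it is $\sqrt{2n/\pi}$.
\end{abstract}
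\maketitle

\section{Introduction}
For a real Banach space $X$ with closed unit ball $B_X$, let $\Lip(B_X)$ be the space of Lipschitz functions $f\colon B_X\to\R$ with $f(0)=0$, normed by the Lipschitz constant $\lip(f)$. It goes back to Lindenstrauss \cite{Li} that the linear functionals are complemented among the Lipschitz functions, and this is a basic tool in the non-linear geometry of Banach spaces \cite[Chapter 7]{BL}. The space $\P({}^kX)$ of continuous $k$-homogeneous polynomials is also a closed subspace of $\Lip(B_X)$, and H\'ajek and Russo \cite{HR} began the study of the following question.

\begin{problem}\label{problem}
Let $k\geq2$. For which Banach spaces $X$ is $\P({}^kX)$ complemented in $\Lip(B_X)$?
\end{problem}

We write $K_k(X)$ for the infimum of the norms of the projections from $\Lip(B_X)$ onto $\P({}^kX)$, with $K_k(X)=\infty$ if there are none. It is proved in \cite{HR} that $K_2(\ell_2^n)\geq c(n-2\sqrt2)^{1/5}$, and that $K_k(X)=\infty$ whenever $X$ contains uniformly complemented $(\ell_2^n)_{n=1}^\infty$. The space $c_0$ is singled out there as an undecided case. In the positive direction, $\P({}^kX)$ is injective when $X$ is a separable $\mathscr{L}_1$-space \cite{AS,AF}. We know of no later progress on Problem \ref{problem}.

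Our first result determines the growth of $K_k(\ell_2^n)$, including the leading constant. Here $H_m$ is the monic Hermite polynomial of degree $m$ and $\zeta$ is a standard Gaussian variable.

\begin{mainth}\label{A}
For every $k\geq2$,
$$\lim_{n\to\infty}\frac{K_k(\ell_2^n)}{n^{(k-1)/2}}=\frac{\E|H_{k-1}(\zeta)|}{(k-1)!}.$$
In particular, $K_2(\ell_2^n)\sim\sqrt{2n/\pi}$. The same holds for projections defined on $\C(B_{\ell_2^n})$.
\end{mainth}

For polynomials with the supremum norm, $L_1$-norms of Hermite polynomials govern the projection constants in high dimension, see \cite{DGM,GH}. The lower bound in \cite{GH} also uses a trace estimate involving the sign of a Hermite polynomial. Those results do not concern the Lipschitz norm, for which the degree of the Hermite polynomial drops by one.

Our main result replaces the hypothesis of \cite{HR} by a much weaker one. Recall that $X$ \emph{satisfies Grothendieck's theorem} if every operator from $X$ to $\ell_2$ is $1$-summing.

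\begin{mainth}\label{B}
Suppose that $\P({}^kX)$ is complemented in $\Lip(B_X)$ for some $k\geq2$. Then:
\begin{enumerate}[\upshape(i)]
\item $X$ has cotype $2$ and satisfies Grothendieck's theorem;
\item every Banach lattice isomorphic to $X$ is lattice isomorphic to some $L_1(\mu)$;
\item if $X$ is infinite-dimensional, it contains uniformly complemented $(\ell_1^n)_{n=1}^\infty$.
\end{enumerate}
\end{mainth}

A space with uniformly complemented $(\ell_2^n)_{n=1}^\infty$ fails Grothendieck's theorem, so (i) contains the main theorem of \cite{HR}. It also rules out $c_0$, all infinite-dimensional $C(K)$ spaces, and every space that contains a copy of $c_0$ or of $\ell_p$ with $p>2$, complemented or not. Since $L_1$-spaces do admit projections (see Theorem \ref{C}), (ii) solves Problem \ref{problem} for Banach lattices. In particular, among infinite-dimensional spaces with an unconditional basis, only $\ell_1$ admits a projection.

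It is natural to conjecture that $K_k(X)<\infty$ if and only if $X$ is an $\mathscr{L}_1$-space. We do not prove this in general, but for $k\geq3$ we come within a logarithm of it. Let $\gamma_1(T)$ be the infimum of $\|v\|\|w\|$ over all factorisations $T=vw$ through the spaces $\ell_1^m$, and put
$$\lambda_n(X):=\sup\{\gamma_1(i_E)\colon E\subseteq X,\ \dim E\leq n\},$$
where $i_E\colon E\to X$ is the inclusion. One always has $\lambda_n(X)\leq\sqrt n$, by the Kadets--Snobar theorem. Moreover, $X$ is an $\mathscr{L}_1$-space if and only if $\sup_n\lambda_n(X)<\infty$, \cite{LR}.

\begin{mainth}\label{C}
There are constants $C_k$ such that, for every Banach space $X$ and $n\geq2$,
$$\lambda_n(X)\leq C_k\big(K_k(X)\log n\big)^{1/(k-2)}\quad(k\geq3),\qquad \lambda_n(X)\leq C_2K_2(X)^{1/2}(n\log n)^{1/4}.$$
Conversely, $K_k(X)\leq C_k\sup_n\lambda_n(X)^{k-1}$ for every $k\geq2$.
\end{mainth}

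The classical spaces that satisfy (i) of Theorem \ref{B} without being $\mathscr{L}_1$-spaces are the quotients of $L_1$ by infinite-dimensional reflexive subspaces (Kisliakov, Pisier), the space $L_1/H^1_0$ (Bourgain), and Pisier's spaces whose duals also have cotype $2$; see \cite[Chapters 6 and 10]{P2}. We show that none of them admits a projection, for any $k\geq2$.

The proof in \cite{HR} averages over the orthogonal group, which has no substitute in a general space. We use traces instead. They show that a projection onto $\P({}^kX)$ yields projections onto $X^*$ that are almost bounded for the supremum norm. Consequently, a Lipschitz lifting of an operator with small supremum norm can be traded for a linear lifting of small norm. We then construct such Lipschitz liftings, by truncation for Theorem \ref{B} and by random sampling for Theorem \ref{C}.

Section \ref{sec: prelim} gathers notation and quoted results. Theorem \ref{A} is proved in Section \ref{sec: A}. Section \ref{sec: inf}, which is independent of it, contains the proofs of Theorems \ref{B} and \ref{C} and the examples.

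\section{Preliminary material}\label{sec: prelim}
All spaces are real and non-zero, and $|\cdot|$ is the Euclidean norm. The symbol $C_k$ denotes constants that depend only on $k$ and may change from line to line. We write $\e_j$ for independent uniform random signs.

\subsection{Lipschitz functions and polynomials}
For a map $F$ on $B_X$ we set $\|F\|_\infty:=\sup_{y\in B_X}\|F(y)\|$; thus $\|F\|_\infty\leq\lip(F)$ if $F(0)=0$. The space $\C(B_{\ell_2^n})$ is the closed subspace of $\Lip(B_{\ell_2^n})$ of functions with uniformly continuous gradient on the open ball. If $\check P$ is the symmetric $k$-linear form of $P\in\P({}^kX)$, then
\begin{equation}\label{eq: polar}
k\|P\|_\infty\leq\lip(P)\leq k\|\check P\|,\qquad \|\check P\|\leq\frac{k^k}{k!}\|P\|_\infty.
\end{equation}
In a Hilbert space $\|\check P\|=\|P\|_\infty$, so that $\lip(P)=k\|P\|_\infty$. See \cite[\S~2.2]{HR}.

\subsection{Hermite polynomials}
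They are defined by $e^{st-s^2/2}=\sum_m H_m(t)s^m/m!$. Let $g$ be a standard Gaussian vector in $\R^n$, let $v,y$ be unit vectors, and let $\p$ be smooth, with $\p$ and $\p'$ bounded. We use the standard identities
\begin{gather}
t^k=\sum_{0\leq j\leq k/2}\frac{k!}{2^jj!(k-2j)!}H_{k-2j}(t),\label{eq: H1}\\
\E\big[H_m(\langle g,v\rangle)\p(\langle g,y\rangle)\big]=\langle v,y\rangle^m\,\E\big[H_m(\zeta)\p(\zeta)\big],\label{eq: H2}\\
\E\big[H_k(\zeta)\p(\zeta)\big]=\E\big[H_{k-1}(\zeta)\p'(\zeta)\big].\label{eq: H3}
\end{gather}

\subsection{Summing operators and factorisations}
We refer to \cite{DJT} for type, cotype, the $r$-summing norms $\pi_r$, and the theorems of Pietsch, Grothendieck and Dvoretzky. We also need the following results.
\begin{enumerate}[(S1)]
\item $\pi_r({\rm id}_{\ell_2^n})\geq c_r\sqrt n$ for $1\leq r<\infty$, with $c_r>0$. (Apply Pietsch's domination theorem to a Gaussian vector.)
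\item Every $2$-summing operator defined on a space of cotype $2$ is $1$-summing \cite[Corollary 11.16]{DJT}.
\item If $Y$ has cotype $q$ and $q<r<\infty$, there is $C$ such that $\pi_r(S)\leq C\|S\|$ for all $m$ and all $S\colon\ell_\infty^m\to Y$ \cite[Theorem 11.14]{DJT}. If $Y$ has no finite cotype, it contains the spaces $\ell_\infty^n$ uniformly \cite[Theorem 14.1]{DJT}.
\item For $n\geq2$, a subspace of $L_1(\mu)$ of dimension at most $n$ is $2$-isomorphic to a subspace of $\ell_1^N$, where $N\leq Cn\log n$ and $C$ is absolute \cite{Ta}.
\end{enumerate}

\begin{fact}\label{fact: gamma}
Let $W$ and $E\subseteq X$ be finite-dimensional and let $T\colon X\to W$.
\begin{enumerate}[\upshape(i)]
\item If $T=vw$ is a factorisation through any $L_1(\mu)$, then $\gamma_1(T)\leq\|v\|\|w\|$.
\item $|\tr(TB)|\leq\gamma_1(T)\pi_1(B^*)$ for every $B\colon W\to X$.
\item $\gamma_1(i_E)=\sup\{\tr(Bi_E)\colon B\colon X\to E,\ \pi_1(B^*)\leq1\}$.
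\end{enumerate}
\end{fact}
\begin{proof}
(i) Embed $W^*$ almost isometrically into some $\ell_\infty^m$, extend $v^*$ to $\ell_\infty^m$ by the injectivity of $L_1(\mu)^*$, and dualise.

(ii) If $T=vw$ with $w=(w_j)\colon X\to\ell_1^m$, then
$$|\tr(TB)|=\Big|\sum_j w_j(Bve_j)\Big|\leq\|v\|\sum_j\|B^*w_j\|\leq\|v\|\|w\|\pi_1(B^*).$$

(iii) The continuous functionals on $(E^*\otimes X,\gamma_1)$ are the maps $S\mapsto\tr(BS)$, with $B\colon X\to E$. The norm of such a functional is the supremum of $\sum_j\|B^*w_j\|$ over all contractions $(w_j)\colon E\to\ell_1^m$, which is $\pi_1(B^*)$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec: A}
For the upper bound we smooth a function by a Gaussian that essentially lives in the ball, and take the $k$-th Taylor term. For the lower bound we write an operator on $\P:=\P({}^k\ell_2^n)$ as an average of rank-one operators whose ranges are spanned by non-polynomial functions, and we compute its trace in two ways.

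\begin{proof}[Proof of Theorem \ref{A}]
Put $h:=\E|H_{k-1}(\zeta)|$ and $B:=B_{\ell_2^n}$. A projection on $\Lip(B)$ restricts to one on $\C(B)$. So it suffices to prove the upper bound for the former space and the lower bound for the latter.

\step{1}{The upper bound.}

Fix $0<\theta<1$ and let $s:=\theta/\sqrt n$. For a locally Lipschitz $f\colon\R^n\to\R$ whose gradient grows polynomially, set
$$Af(x):=\frac1{k!}\frac{{\rm d}^k}{{\rm d}t^k}\Big|_{t=0}\E f(tx+sg).$$
Then $Af\in\P$, and $AP=P$ for $P\in\P$. Putting one derivative on $f$ and the others on the Gaussian density, we get for $|x|=1$
\begin{equation}\label{eq: Af}
Af(x)=\frac{s^{1-k}}{k!}\,\E\big[\langle\nabla f(sg),x\rangle H_{k-1}(\langle g,x\rangle)\big].
\end{equation}
Let $r\colon\R^n\to B$ be the nearest point map, which is $1$-Lipschitz. Define $Q_0\colon\Lip(B)\to\P$ by $Q_0f:=A(f\circ r)$. By \eqref{eq: Af}, $\|Q_0\|\leq s^{1-k}h/(k-1)!$.

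Let $P\in\P$ with $\lip(P)\leq1$. The gradient of $P\circ r-P$ vanishes inside $B$ and has norm at most $2|y|^{k-1}$ at $y\notin B$. Hence \eqref{eq: Af} and the Cauchy--Schwarz inequality give
$$\lip(Q_0P-P)\leq C_ks^{1-k}\Big(\E\big[|sg|^{2k-2}\mathbf 1_{\{|sg|>1\}}\big]\Big)^{1/2}=:\eta_n.$$
The moments of $|sg|$ are bounded in $n$, and $\mathbb P(|g|>\sqrt n/\theta)$ decays exponentially. Thus $\eta_n\to0$. For large $n$, $(Q_0|_\P)^{-1}Q_0$ is therefore a projection onto $\P$ of norm at most $\|Q_0\|/(1-\eta_n)$. Letting $n\to\infty$ and then $\theta\to1$ proves the upper bound.

\step{2}{The test functions.}

Fix a smooth $\p\colon\R\to\R$ such that $\p'$ has compact support and $|\p'|\leq1$. Put $c_m:=\E[H_m(\zeta)\p(\zeta)]$. By \eqref{eq: H3}, we can make $c_k$ as close to $h$ as we wish. For $z\in\R^n$ define
$$f_z(y):=|y|^k\,\p\Big(\frac{\langle z,y\rangle}{|y|}\Big),\qquad f_z(0):=0.$$
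Then $|\nabla f_z(y)|\leq|y|^{k-1}(|z|+k\|\p\|_\infty)$, and $\nabla f_z(y)$ is jointly continuous in $(z,y)$. So $z\mapsto f_z$ is a continuous map into $\C(B)$, and we can define $U\colon\P\to\C(B)$ by the Bochner integral $UP:=\E[P(g)f_g]$. We claim that
\begin{equation}\label{eq: U}
UP(y)=\sum_{0\leq j\leq k/2}\frac{c_{k-2j}}{2^jj!}\,|y|^{2j}\Delta^jP(y).
\end{equation}
By linearity and homogeneity it is enough to check this for $P=\langle v,\cdot\rangle^k$ and $|v|=|y|=1$. In that case $\Delta^jP(y)=\frac{k!}{(k-2j)!}\langle v,y\rangle^{k-2j}$, and \eqref{eq: U} follows from \eqref{eq: H1} and \eqref{eq: H2}. In particular, $U$ maps $\P$ into $\P$.

\step{3}{The trace of $U$.}

The operator $P\mapsto|y|^{2j}\Delta^jP$ on $\P$ has rank at most $n^{k-2j}$. Its norm is at most $k!\,n^j$, because $\Delta^jP(y)$ is $\frac{k!}{(k-2j)!}$ times a sum of $n^j$ values of $\check P$. Hence its trace is $O(n^{k-j})$. As $\dim\P=\binom{n+k-1}{k}$, formula \eqref{eq: U} gives
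$$\tr U=c_k\frac{n^k}{k!}+O(n^{k-1}).$$
Now let $Q$ be a projection from $\C(B)$ onto $\P$. Then $UP=QUP=\E[P(g)Qf_g]$, so
$$\tr U=\E\big[(Qf_g)(g)\big]\leq\frac{\|Q\|}{k}\,\E\big[|g|^k(|g|+k\|\p\|_\infty)\big]=\frac{\|Q\|}{k}\,n^{(k+1)/2}(1+o(1)).$$
Therefore $\|Q\|\geq\big(\frac{c_k}{(k-1)!}-o(1)\big)n^{(k-1)/2}$, uniformly in $Q$. It remains to let $c_k\to h$.
\end{proof}

\section{Infinite-dimensional results}\label{sec: inf}
Throughout this section $k\geq2$ is fixed. Unless stated otherwise, $X$ is a Banach space with $K:=K_k(X)<\infty$. Note that $K\geq1$.

\subsection{From polynomials to linear maps}
The projection onto $\P({}^kX)$ is used only in the next lemma. Let $A_k:=\max\{2k^k,(2\,k!)^{k/2}\}$.

\begin{lemma}\label{lem: trace}
Let $R\colon X\to X$ be a linear operator such that $Ry=\sum_{i=1}^mu_i(y)x_i$ for $y\in B_X$, where $u_i\in\Lip(B_X)$ and $x_i\in X$. Put $a:=\sum_i\|u_i\|_\infty\|x_i\|$ and $b:=\sum_i\lip(u_i)\|x_i\|$. Then
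$$|\tr R|^k\leq A_kK\,a^{k-1}b.$$
\end{lemma}
\begin{proof}
We may assume that $\|x_i\|=1$. We first check that
\begin{equation}\label{eq: powers}
|\tr R^j|\leq a^j\qquad(j\geq2).
\end{equation}
Let $a_i:=\|u_i\|_\infty$ and define $J\colon X^*\to\ell_2^m$ by $Jx^*:=(\sqrt{a_i}\,x^*(x_i))_i$. Then $\|R^*x^*\|\leq\sum_ia_i|x^*(x_i)|\leq\sqrt a\,|Jx^*|$. So $R^*=VJ$ for some $V\colon\ell_2^m\to X^*$ with $\|V\|\leq\sqrt a$. The $i$-th row of the matrix $JV$ has Euclidean norm at most $\sqrt{a_ia}$, whence the Hilbert--Schmidt norm of $JV$ is at most $a$. Since $\tr R^j=\tr(JV)^j$, we obtain \eqref{eq: powers}.

Let $Q$ be a projection onto $\P({}^kX)$. On the algebraic tensor product $\Lip(B_X)\otimes X^{\otimes k}$ consider the linear functional
$$\Phi(f\otimes z_1\otimes\dots\otimes z_k):=(Qf)^\vee(z_1,\dots,z_k).$$
An element of this tensor product is determined by the map $B_X\to X^{\otimes k}$ that it induces. We evaluate $\Phi$ at the map $\Theta(y):=(Ry)^{\otimes k}$ in two ways.

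First expand $\Theta$ by means of the $u_i$. The Lipschitz constants of all the products $u_{i_1}\cdots u_{i_k}$ add up to at most $ka^{k-1}b$. So \eqref{eq: polar} gives $k!\,|\Phi(\Theta)|\leq k^k\|Q\|a^{k-1}b$.

Next write $R=\sum_jz_j^*\otimes z_j$ with $z_j^*\in X^*$. The products $z^*_{j_1}\cdots z^*_{j_k}$ are fixed by $Q$, so
$$k!\,\Phi(\Theta)=\sum_{\sigma\in S_k}\sum_{j_1,\dots,j_k}\prod_{l=1}^kz^*_{j_l}(z_{j_{\sigma(l)}})=\sum_{\sigma\in S_k}\ \prod_{c\text{ cycle of }\sigma}\tr R^{|c|}.$$
Let $t:=|\tr R|$ and suppose that $t\geq\sqrt{2\,k!}\,a$. The identity permutation contributes a term of modulus $t^k$. By \eqref{eq: powers}, every other permutation contributes at most $t^{k-2}a^2\leq t^k/(2\,k!)$. Hence $t^k\leq2k^k\|Q\|a^{k-1}b$, and we take the infimum over $Q$. If instead $t<\sqrt{2\,k!}\,a$, the conclusion follows from $a\leq b$ and $K\geq1$.
\end{proof}

By duality, the lemma becomes a strengthening of Lindenstrauss' theorem.

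\begin{proposition}\label{prop: Pi}
Let $\delta>0$ and $M:=(A_kK/\delta)^{1/(k-1)}$. There is a linear projection $\Pi$ from $\Lip(B_X)$ onto $X^*$ such that
$$\|\Pi f\|\leq M\|f\|_\infty+\delta\lip(f)\qquad(f\in\Lip(B_X)).$$
\end{proposition}
\begin{proof}
Give $\Lip(B_X)$ the norm on the right-hand side, and $\Lip(B_X)\otimes X$ the corresponding projective norm. In the notation of Lemma \ref{lem: trace},
$$|\tr R|\leq(Ma)^{(k-1)/k}(\delta b)^{1/k}\leq Ma+\delta b.$$
This says that the trace has norm at most $1$ on the subspace $X^*\otimes X$. Let $\Psi$ be a Hahn--Banach extension and set $(\Pi f)(x):=\Psi(f\otimes x)$.
\end{proof}

As in \cite[Chapter 7]{BL}, such a projection linearises vector-valued maps. If $F\colon B_X\to Z$ is Lipschitz and $F(0)=0$, define $\widehat F\colon X\to Z^{**}$ by $\langle\widehat Fx,z^*\rangle:=\Pi(z^*\circ F)(x)$. Then
\begin{equation}\label{eq: hat}
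\|\widehat F\|\leq M\|F\|_\infty+\delta\lip(F).
\end{equation}
The map $F\mapsto\widehat F$ is linear and fixes linear operators. Moreover, $\widehat{VF}=V^{**}\widehat F$ for every operator $V$ defined on $Z$. The following consequence should be compared with the lifting results in \cite{GK,Ka}.

\begin{corollary}\label{cor: lift}
Let $T\colon X\to W$ and $V\colon Z\to W$ be operators. Suppose that $F\colon B_X\to Z$ satisfies $VF=T$ on $B_X$, $\|F\|_\infty\leq a$ and $\lip(F)\leq b$, with $a,b>0$. Then there is an operator $S\colon X\to Z^{**}$ with $V^{**}S=T$ and $\|S\|\leq C_k(Ka^{k-1}b)^{1/k}$.
\end{corollary}
\begin{proof}
Apply \eqref{eq: hat} to $F-F(0)$, choosing $\delta$ so that $Ma=\delta b=(A_kKa^{k-1}b)^{1/k}$.
\end{proof}

\subsection{Grothendieck's theorem and cotype 2}
The inequality below is a known form of the conjunction of these two properties, cf.\ \cite[Chapter 6]{P2}. We prove it by showing that its best constant is bounded by a power of its own logarithm.

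\begin{proposition}\label{prop: Rad}
There is $\Lambda_0$, depending only on $k$ and $K$, such that for all $n$, all $T\colon X\to\ell_2^n$ and all $x_1,\dots,x_n\in X$ we have $\pi_2(T)\leq\Lambda_0\|T\|$ and
\begin{equation}\label{eq: Rad}
\sum_{j=1}^n\langle Tx_j,e_j\rangle\leq\Lambda_0\|T\|\;\E\Big\|\sum_{j=1}^n\e_jx_j\Big\|.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Omega:=\{-1,1\}^n$ with the uniform probability. For $f\colon\Omega\to\R$ put $\Rad f:=(\E[f\e_j])_{j=1}^n\in\ell_2^n$. Then $|\Rad f|\leq\|f\|_2$. Khintchine's inequality in $L_4$ gives, by duality,
\begin{equation}\label{eq: Khin}
|\Rad f|\leq2\|f\|_{4/3}.
\end{equation}
Consider the norm
$$\nu(T):=\inf\{\|S\|\colon S\colon X\to L_\infty(\Omega),\ \Rad S=T\}$$
on the operators $T\colon X\to\ell_2^n$, and let $\Lambda:=\sup_{\|T\|\leq1}\nu(T)$. The choice $Sx(\e)=\langle Tx,\e\rangle$ shows that $\Lambda\leq\sqrt n$. We shall bound $\Lambda$ independently of $n$, so we may assume that $\Lambda\geq2$. Fix $T$ with $\|T\|\leq1$, and $S$ with $\Rad S=T$ and $\|S\|\leq2\Lambda$.

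\step{1}{A lifting that is small in $L_2$.}

We use a device of M\'ela \cite{Me}. Let $d:=\lceil2\log_2(2\Lambda)\rceil\geq4$. By Bernstein's inequality, $|p'(0)|\leq2d\max_{[-1/2,1/2]}|p|$ for every polynomial $p$ of degree at most $d$. Hence there is a signed measure $\mu$ on $[-\frac12,\frac12]$, with $\|\mu\|\leq2d$, such that $\int p\,{\rm d}\mu=p'(0)$ for all these $p$. For $j>d$,
$$\Big|\int t^j\,{\rm d}\mu\Big|\leq d2^{-d}\leq2^{-d/2}\leq\frac1{2\Lambda}.$$
Let $N_t$ be the convolution with the probability density $\prod_j(1+t\e_j)$. It multiplies the Walsh functions of degree $j$ by $t^j$. Thus $G:=\int N_t\,{\rm d}\mu(t)$ has norm at most $2d$ on $L_\infty(\Omega)$, and it satisfies $\Rad G=\Rad$ and $\|Gf\|_2\leq|\Rad f|+\|f\|_2/(2\Lambda)$. For $S_1:=GS$ we obtain
$$\Rad S_1=T,\qquad\|S_1y\|_\infty\leq4d\Lambda\|y\|,\qquad\|S_1y\|_2\leq2\|y\|.$$

\step{2}{Truncation.}

Let $a>0$. For $y\in B_X$ define
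$$u(y):=\max\{-a,\min\{a,S_1y\}\}\in L_\infty(\Omega),\qquad e(y):=\Rad(S_1y-u(y))\in\ell_2^n.$$
Both maps vanish at $0$, and $T=\Rad u+e$. Also $\|u\|_\infty\leq a$ and $\lip(u)\leq4d\Lambda$.

Let $y,y'\in B_X$. The function $(S_1y-u(y))-(S_1y'-u(y'))$ is bounded in modulus by $|S_1(y-y')|$. It vanishes off the set $\{|S_1y|>a\}\cup\{|S_1y'|>a\}$, which has probability at most $8/a^2$. By \eqref{eq: Khin} and H\"older's inequality,
$$|e(y)-e(y')|\leq2(8/a^2)^{1/4}\|S_1(y-y')\|_2\leq7a^{-1/2}\|y-y'\|.$$
Therefore $\|e\|_\infty\leq\lip(e)\leq7a^{-1/2}$.

\step{3}{Linearisation.}

Take $\delta:=1/(16d)$ in Proposition \ref{prop: Pi}, so that $M=(16A_kKd)^{1/(k-1)}\geq\delta$, and choose $a:=(56M)^2$. We have $T=\Rad\widehat u+\widehat e$, and \eqref{eq: hat} gives $\|\widehat u\|\leq Ma+\Lambda/4$ and $\|\widehat e\|\leq1/4$. Hence
$$\nu(T)\leq\|\widehat u\|+\Lambda\|\widehat e\|\leq Ma+\Lambda/2.$$
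Taking the supremum over $T$ yields $\Lambda\leq2Ma\leq C_k(K\log\Lambda)^3$. So $\Lambda\leq\Lambda_0$, where $\Lambda_0$ depends only on $k$ and $K$.

Finally, let $T=\Rad S$ be arbitrary. Then $|Tx|\leq\|Sx\|_2$, whence $\pi_2(T)\leq\|S\|$. Moreover,
$$\sum_j\langle Tx_j,e_j\rangle=\E\Big[S\Big(\sum_j\e_jx_j\Big)(\e)\Big]\leq\|S\|\;\E\Big\|\sum_j\e_jx_j\Big\|.$$
Both assertions follow by taking the infimum over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, (i) and (ii)]
(i) Given $x_1,\dots,x_n\in X$, pick norming functionals $x_j^*\in B_{X^*}$. Apply \eqref{eq: Rad} to the contraction $Ty:=(c_jx_j^*(y))_j$, where $\sum c_j^2=1$. The supremum over $(c_j)$ gives $(\sum\|x_j\|^2)^{1/2}\leq\Lambda_0\E\|\sum\e_jx_j\|$, so $X$ has cotype $2$. By Proposition \ref{prop: Rad}, every operator $X\to\ell_2$ is $2$-summing. By (S2), it is $1$-summing.

(ii) The argument is a variant of one of Lindenstrauss and Pe\l czy\'nski \cite{LP}. Inequality \eqref{eq: Rad} passes to isomorphic spaces, with another constant, so let $X$ be a lattice that satisfies it. Having cotype $2$, $X$ does not contain $c_0$. So it is order continuous and its bands are projection bands \cite[\S~1.a]{LT}.

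Fix $n$ and let $\kappa\leq n$ be the least constant such that $\sum\|x_j\|\leq\kappa\|\sum x_j\|$ for all disjoint $x_1,\dots,x_n$. Given such vectors, let $P_j$ be the projection onto the band generated by $x_j$, and let $x_j^*\in B_{X^*}$ norm $x_j$. The operator $Ty:=(x_j^*(P_jy))_j$ satisfies
$$|Ty|^2\leq\|y\|\sum_j\|P_jy\|\leq\kappa\|y\|^2.$$
Now \eqref{eq: Rad} gives $\sum\|x_j\|\leq\Lambda_0\sqrt\kappa\,\|\sum x_j\|$. Hence $\kappa\leq\Lambda_0^2$, and every normalised disjoint sequence is equivalent to the unit vector basis of $\ell_1$. An order continuous lattice with this property is lattice isomorphic to an $L_1(\mu)$ \cite[Theorem 1.b.12]{LT}.
\end{proof}

\subsection{Factorisation through $\ell_1$}
The next lemma rests on Maurey's empirical method \cite{P1}. We use the law of the whole sample as a Lipschitz lifting.

\begin{lemma}\label{lem: sample}
Let $k\geq3$ and let $W$ be a finite-dimensional space with type $2$ constant $\tau$. If $T\colon X\to W$ and $\|T\|\leq1$, then $\gamma_1(T)^{k-2}\leq C_kK\tau^2$.
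\end{lemma}
\begin{proof}
Let $\lambda:=2\gamma_1(T)$; we may assume that $\lambda\geq1$. Write $T=vw$, where $w=(w_i)\colon X\to\ell_1^m$, $\|w\|\leq1$ and $\|v\|\leq\lambda$. Let $I:=\{0,\pm1,\dots,\pm m\}$, $\xi_0:=0$ and $\xi_{\pm i}:=\pm ve_i$. For $y\in B_X$ define a probability $p_y$ on $I$ by
$$p_y(\pm i):=\max\{\pm w_i(y),0\},\qquad p_y(0):=1-\|wy\|_1.$$
Then $\sum_{i\in I}p_y(i)\xi_i=Ty$ and $\|p_y-p_{y'}\|_1\leq2\|y-y'\|$.

Put $r:=\lceil\tau^2\lambda^2\rceil$ and $Y(\iota):=\frac1r\sum_{l=1}^r\xi_{\iota_l}$ for $\iota\in I^r$. Let $Z$ be the space of functions $\psi\colon I^r\to\R$ with the norm $\sum_\iota|\psi(\iota)|(1+\|Y(\iota)\|)$. It is isometric to a finite-dimensional $\ell_1$-space. The operator $V\psi:=\sum_\iota\psi(\iota)Y(\iota)$ is a contraction from $Z$ to $W$, and $F(y):=p_y^{\otimes r}$ satisfies $VF=T$.

Suppose that $\iota_1,\dots,\iota_r$ are independent, and that each has a law of the form $p_y$, except for at most one which is constant. Then $\|\E Y\|\leq1+\lambda/r\leq2$. By symmetrisation and type $2$, $\E\|Y-\E Y\|\leq2\tau\lambda/\sqrt r\leq2$. So the law of $\iota$ has norm at most $5$ in $Z$. This gives $\|F\|_\infty\leq5$. Moreover,
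$$F(y)-F(y')=\sum_{l=1}^r\sum_{i\in I}\big(p_y(i)-p_{y'}(i)\big)\;p_y^{\otimes(l-1)}\otimes\delta_i\otimes p_{y'}^{\otimes(r-l)},$$
whence $\lip(F)\leq10r\leq20\tau^2\lambda^2$. Corollary \ref{cor: lift} provides a factorisation of $T$ through $Z$, which shows that $(\lambda/2)^k\leq C_kK\tau^2\lambda^2$.
\end{proof}

\begin{proposition}\label{prop: zonoid}
Let $G$ be a subspace of some $L_1(\mu)$ with $\dim G\leq n$, where $n\geq2$. If $T\colon X\to G^*$ and $\|T\|\leq1$, then
\begin{equation}\label{eq: quarter}
\gamma_1(T)\leq C_k\big(K\sqrt{n\log n}\big)^{1/k}.
\end{equation}
If $k\geq3$, then also $\gamma_1(T)\leq C_k(K\log n)^{1/(k-2)}$.
\end{proposition}
\begin{proof}
By (S4), at the cost of a factor $2$ we may replace $G^*$ by a space $W$ that admits a metric surjection $q\colon\ell_\infty^N\to W$, with $2\leq N\leq Cn\log n$. The type $2$ constant of $W$ is at most that of $\ell_\infty^N$, which is $O(\sqrt{\log N})$. So the second assertion follows from Lemma \ref{lem: sample}.

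For the first, consider the probability density $\rho(t):=\prod_{i=1}^N\cos^2(\pi t_i/2)$ on $[-1,1]^N$, extended by zero. For $h\in\R^N$,
$$\|\rho(\cdot-h)-\rho\|_1\leq\|\partial_h\rho\|_1\leq\Big(\int_{(-1,1)^N}\frac{(\partial_h\rho)^2}{\rho}\Big)^{1/2}=\pi|h|\leq\pi\sqrt N\|h\|_\infty.$$
Let $\xi$ be a random vector with density $\rho$, and let $F(y)$ be the law of $Ty+q\xi$. This is an element of the space $Z$ of finite signed measures on $2B_W$. We have $\|F\|_\infty=1$ and $\lip(F)\leq\pi\sqrt N$. The barycentre map $V\colon Z\to W$ has norm at most $2$, and $VF=T$. Since $Z^{**}$ is an $L_1$-space, \eqref{eq: quarter} follows from Corollary \ref{cor: lift} and Fact \ref{fact: gamma}(i).
\end{proof}

As $\ell_2^n$ embeds isometrically into $L_1$, we obtain for every $k\geq2$
\begin{equation}\label{eq: o sqrt}
\sup\{\gamma_1(T)\colon T\colon X\to\ell_2^n,\ \|T\|\leq1\}=o(\sqrt n).
\end{equation}

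\begin{proof}[Proof of Theorem \ref{B}, (iii)]
Suppose that $X^*$ has cotype $q<\infty$. By Dvoretzky's theorem there are operators $T\colon X\to\ell_2^n$ with $|h|\leq\|T^*h\|\leq2|h|$ for all $h$. A factorisation of $T$ through $\ell_1^m$ gives one of $T^*$ through $\ell_\infty^m$. So (S1) and (S3) yield $c\sqrt n\leq\pi_{q+1}(T^*)\leq C\gamma_1(T)$, with $c,C>0$ independent of $n$. This contradicts \eqref{eq: o sqrt}.

By (S3), there are therefore uniformly isomorphic embeddings $\ell_\infty^n\to X^*$. They are the adjoints of uniformly bounded and uniformly open surjections $X\to\ell_1^n$. Lifting the unit vectors gives uniformly bounded right inverses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For the first two estimates we may assume that $K<\infty$. Let $E\subseteq X$ with $\dim E\leq n$, and let $B\colon X\to E$ satisfy $\pi_1(B^*)\leq1$. By Pietsch's theorem, $B^*=Dj$, where $j$ maps $E^*$ onto a subspace $G$ of some $L_1(\mu)$, $\pi_1(j)\leq1$, and $D\colon G\to X^*$ is a contraction. Put $T:=D^*|_X\colon X\to G^*$, so that $B=j^*T$. By Fact \ref{fact: gamma}(ii),
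$$\tr(Bi_E)=\tr(Ti_Ej^*)\leq\gamma_1(T)\,\pi_1(ji_E^*)\leq\gamma_1(T).$$
As $\dim G\leq n$, both estimates follow from Proposition \ref{prop: zonoid} and Fact \ref{fact: gamma}(iii).

For the converse, let $X$ be any space with $\sup_n\lambda_n(X)<\lambda<\infty$, and let $E\subseteq X$ be finite-dimensional. There are $p_1,\dots,p_m\in B_X$ and $w_i\in E^*$ such that $x=\sum_iw_i(x)p_i$ and $\sum_i|w_i(x)|\leq\lambda\|x\|$ for $x\in E$. Let $E':={\rm span}\{p_i\}$, and let $z$ be uniformly distributed in $\frac1kB_{E'}$, independently of the signs $\e_l$. For $f\in\Lip(B_X)$ and $x\in E$ put
$$Q_Ef(x):=\frac{k^{k-1}}{k!}\sum_{i_2,\dots,i_k}w_{i_2}(x)\cdots w_{i_k}(x)\;\E\Big[\e_2\cdots\e_k\,\partial_xf\Big(z+\frac1k\sum_{l=2}^k\e_lp_{i_l}\Big)\Big].$$
By Rademacher's theorem in $E'$, this defines $Q_Ef\in\P({}^kE)$, and $\|Q_Ef\|_\infty\leq C_k\lambda^{k-1}\lip(f)$. If $f=P\in\P({}^kX)$, the expectation equals $k!\,k^{1-k}\check P(x,p_{i_2},\dots,p_{i_k})$, so $Q_EP=P|_E$. Let $Qf$ be the pointwise limit of $Q_Ef$ along an ultrafilter that refines the order filter on the finite-dimensional subspaces. By \eqref{eq: polar}, $Q$ is a projection onto $\P({}^kX)$ of norm at most $C_k\lambda^{k-1}$.
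\end{proof}

\subsection{Examples}
Lemma \ref{lem: trace} gives the right order of growth for all the spaces $\ell_p^n$. The case $p=\infty$ is a quantitative form of the result for $c_0$.

\begin{proposition}
For $1\leq p\leq\infty$, $K_k(\ell_p^n)$ is equivalent to $n^{(k-1)\min\{1/2,\,1-1/p\}}$, with constants that depend only on $k$.
\end{proposition}
\begin{proof}
The upper bound follows from Theorem \ref{C}, since $\gamma_1({\rm id}_{\ell_p^n})\leq\min\{\sqrt n,n^{1-1/p}\}$. For the lower bound let $t:=\min\{1,n^{1/p-1/2}\}$, so that $t|y|\leq1$ on the unit ball of $\ell_p^n$. The Riesz products
$$u_\e(y):=\frac1t\,{\rm Im}\prod_{j=1}^n(1+{\rm i}t\e_jy_j)\qquad(\e\in\{-1,1\}^n)$$
satisfy $y=\E[u_\e(y)\e]$, $|u_\e|\leq\sqrt e/t$ and $|\partial_ju_\e|\leq\sqrt e$ on this ball. Apply Lemma \ref{lem: trace} to the identity, with $a\leq\sqrt e\,n^{1/p}/t$ and $b\leq\sqrt e\,n$.
\end{proof}

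We turn to the three families mentioned in the Introduction. Pisier's spaces have duals of cotype $2$, so they are excluded by Theorem \ref{B}(iii). The other two are covered by the next result.

\begin{proposition}
$K_k(X)=\infty$ for all $k\geq2$ if $X=L_1(\mathbb T)/H^1_0$, viewed as a real space, or if $X=L_1/Y$ with $Y$ reflexive and infinite-dimensional.
\end{proposition}
\begin{proof}
Suppose that $K_k(X)<\infty$. In the first case identify $\mathbb C^n$ with $\ell_2^{2n}$, and define $T\colon X\to\mathbb C^n$ and $B\colon\mathbb C^n\to X$ by
$$T[f]:=n^{-1/2}\big(\hat f(-2^j)\big)_{j=1}^n,\qquad Bc:=\Big[\sum_{j=1}^nc_je^{-{\rm i}2^jt}\Big],$$
where $\hat f$ now denotes Fourier coefficients. Then $\|T\|\leq1$ and $\tr(TB)=2\sqrt n$. Paley's inequality $(\sum_j|\hat f(2^j)|^2)^{1/2}\leq C\|f\|_1$, applied to $f\in H^\infty=X^*$, gives $\pi_1(B^*)\leq2C$. By Fact \ref{fact: gamma}(ii), $\gamma_1(T)\geq\sqrt n/C$, which contradicts \eqref{eq: o sqrt}.

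In the second case $Y$ has non-trivial type \cite{Ro}, so it contains uniformly complemented $(\ell_2^n)_{n=1}^\infty$ \cite[Theorem 19.3]{DJT}. Take $\alpha\colon\ell_2^n\to Y$ and $\beta\colon Y\to\ell_2^n$ with $\beta\alpha={\rm id}$, $\|\beta\|\leq1$ and $\|\alpha\|\leq C$, where $C$ is independent of $n$. Let $q\colon L_1\to X$ be the quotient map and let $\tilde\beta\colon L_1\to\ell_2^n$ be any bounded extension of $\beta$. Give $Z:=X\oplus\ell_2^n$ the norm
$$\|(y,h)\|:=\inf\{\|z\|_1\colon qz=y,\ \tilde\beta z=h\}.$$
Then $|h|\leq\|(0,h)\|\leq C|h|$ and $\min_h\|(y,h)\|=\|y\|$. For $y\in B_X$, the set $D(y):=\{h\colon\|(y,h)\|\leq3\}$ is non-empty, compact and convex.

Let $y,y'\in B_X$ and $t:=\|y-y'\|$. Pick $h_0,h_1$ with $\|(y'-y,h_0)\|=t$ and $\|(y',h_1)\|\leq1$. If $h\in D(y)$, the point $(2(h+h_0)+th_1)/(2+t)$ belongs to $D(y')$, and its distance from $h+h_0$ is at most $t(4+t)/(2+t)\leq2t$. By symmetry, the Hausdorff distance between $D(y)+h_0$ and $D(y')$ is at most $2t$.

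The Steiner point ${\rm st}(D)\in D$ commutes with translations and is $\sqrt n$-Lipschitz for the Hausdorff distance \cite[Chapter 2]{BL}. Hence $F(y):=(y,{\rm st}(D(y)))$ satisfies $\|F\|_\infty\leq3$ and $\lip(F)\leq1+2C\sqrt n$. Apply Corollary \ref{cor: lift}, with $T$ the identity of $X$ and $V$ the first coordinate map. We get $L\colon X\to\ell_2^n$ such that $y\mapsto(y,Ly)$ has norm $O(n^{1/4})$. Since
$$|\tilde\beta z-Lqz|\leq\|(qz,\tilde\beta z)-(qz,Lqz)\|,$$
the operator $\tilde\beta-Lq$ extends $\beta$ and has norm $O(n^{1/4})$. By Grothendieck's theorem for $L_1$, ${\rm id}_{\ell_2^n}=(\tilde\beta-Lq)\alpha$ has $1$-summing norm $O(n^{1/4})$. This contradicts (S1).
\end{proof}

\begin{remark}
We leave open whether $K_k(X)<\infty$ implies that $X$ is an $\mathscr{L}_1$-space. For $k\geq3$ the only loss in Theorem \ref{C} comes from the type $2$ constant of $\ell_\infty^N$. For $k=2$ the proof of Lemma \ref{lem: sample} ends with the same power of $\lambda$ on both sides and gives no information.
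\end{remark}

\end{document}
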